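# Exact Process Tomography of Driven Qudits at the Nyquist Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Process tomography of a driven open system records time-ordered exponentials of the Liouvillian at discrete times. These are not band-limited even when the drive is, and their logarithms are ambiguous. We prove that they nevertheless determine a band-limited Liouvillian at every sampling rate above the Nyquist rate of the drive. The result covers arbitrarily strong, noncommuting and dissipative pulses on a nonresonant static background. The threshold is exact, and the inversion is Lipschitz stable. For arbitrary time grids we derive a sharp counting inequality, by which a polynomial Liouvillian of degree $m$ and integrated strength $A$ is fixed by any $N>m+2A/\pi$ snapshots. For periodic drives we give a logarithm-free iteration that has no discretization bias, returns a Lindblad generator at every instant, and attains the minimax shot-noise rate.

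## I. Introduction

Calibrating a quantum sensor or processor requires knowing its generator while the controls are running. Quantum process tomography gives access only to the accumulated evolution at selected times. For static generators, the passage from these snapshots to the Liouvillian is well developed [1,2], and aliasing has been characterized for autonomous systems [3].

Sun, Kopciuch, Dezhang Fard and Pustelny [4] recently reconstructed time-dependent Liouvillians of a thermal $^{87}$Rb qutrit. They treat the generator as constant between snapshots and choose the step by applying the Nyquist criterion to the drive. They select the principal matrix logarithm because the observed eigenvalue phases are small. Two questions remain open in this scheme. Shannon's theorem does not apply to the recorded evolution, which contains arbitrarily high frequencies. Small phases also cannot certify a branch, because the phases are known only modulo $2\pi$.

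Rigorous protocols have since appeared. Stilck França, Möbus, Rouzé and Werner [5] learn local many-qubit Hamiltonians with weak Pauli dephasing by interpolating the measured response. For polynomial schedules of degree $m$ and accuracy $\epsilon$, they use $\mathrm{poly}(m,\log(1/\epsilon))$ evolution times. Other methods use continuous weak measurement [6] or the preparation of Floquet eigenstates [7]. The closest exact result comes from signal processing. A scalar band-limited pulse can be recovered from samples known modulo a constant [8], at any rate above the Nyquist rate [9]. In tomography this is the case of a single commuting Hamiltonian term. Its proof filters the samples modulo the constant, an operation that time-ordered matrix products do not admit.

Here we prove sampling theorems for general time-dependent Liouvillians. They replace the approximation of Ref. [4] by exact identification, remove the dependence on $\epsilon$ from the number of evolution times, and extend the uniqueness statement of Ref. [9] to noncommuting, dissipative dynamics. We assume complete process matrices of a qudit and do not address the many-body scaling treated in Ref. [5]. All results are analytical.

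## II. Principles of snapshot tomography

In the Bloch–Fano representation, the Liouvillian of a $d$-level system is a real $d^2\times d^2$ matrix $L(t)$, which we take to be continuous in time. Its propagator obeys

$$\partial_tP(t,u)=L(t)P(t,u),\qquad P(u,u)=\mathbb 1 .$$

Tomography at times $t_1<\dots<t_N$ yields the snapshots $P(t_n,t_0)$. Equivalently, it yields the process matrices

$$P_n=P(t_{n+1},t_n)=P(t_{n+1},t_0)P(t_n,t_0)^{-1}$$

of the intervals $I_n=[t_n,t_{n+1}]$.

We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Frobenius norm, with inner product $\langle X,Y\rangle=\operatorname{Tr}X^{\mathsf T}Y$. A second generator $\tilde L$ has process matrices $\tilde P_n$, and we set $\delta=L-\tilde L$. A generator is *band-limited to* $\Omega$ if it is bounded on $\mathbb R$ and its Fourier transform is supported in $[-\Omega,\Omega]$. We call it a *Lindbladian* if it has the Gorini–Kossakowski–Sudarshan–Lindblad form [10] at all times.

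Two generators recur in our examples:

$$E:\rho\mapsto-i\big[\,|1\rangle\langle1|,\rho\,\big],\qquad G:\rho\mapsto \operatorname{Tr}(\rho)\,\mathbb 1/d-\rho .$$

They commute, $\|E\|=\|G\|=1$, and $e^{2\pi E}=\mathbb 1$.

These generators illustrate both difficulties. The drive $\cos(\nu t)E$ produces coherences proportional to $e^{\mp i\sin(\nu t)/\nu}$, which contain every harmonic of $\nu$. On the grid $t_n=n\Delta$, the generators $\gamma G$ and $\gamma G+(2\pi/\Delta)E$ have identical snapshots, and all eigenvalue phases are zero. Some prior information on the strength of the generator is therefore indispensable. We show that a bound on its integral, or on its behavior at late times, is enough.

## III. Reconstruction of time-dependent Liouvillians

### A. Arbitrary time grids

Two generators can agree on an interval only if their difference turns around or the evolution itself rotates it. The first theorem makes this trade-off exact.

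**Theorem 1.** *Suppose that $P_n=\tilde P_n$ on $N$ consecutive intervals and that $\delta$ vanishes identically on none of them. If every scalar function $\langle V,\delta(t)\rangle$ changes sign at most $Z$ times on $[t_0,t_N]$, then*

$$N\le Z+\frac1\pi\int_{t_0}^{t_N}\big(\|L\|+\|\tilde L\|\big)\,dt. \tag{1}$$

*For every $d\ge2$, every grid and every $0\le Z\le N$, there are Lindbladians that satisfy these hypotheses and make the right-hand side arbitrarily close to $N$.*

No individual interval needs to be short, so the principal logarithm may be wrong on some of them.

**Corollary 1.** *Consider generators with $\int_{t_0}^{t_N}\|L\|\,dt\le A$ whose entries are polynomials of degree at most $m$, and put $Z=m$. Alternatively, let the entries be trigonometric polynomials of degree at most $K$, observed for at most one period, and put $Z=2K$. Any $N>Z+2A/\pi$ snapshots determine the generator within its class. For $A>0$, a guarantee valid on all grids requires $N>\max(Z,A/\pi)$.*

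Thus the count is optimal within a factor of three. For $A<\pi/2$, exactly $Z+1$ snapshots are necessary and sufficient on every grid.

**Corollary 2.** *Let $L$ and $\tilde L$ be band-limited to $\Omega$ and have equal process matrices on a two-sided grid with $N(r)$ intervals inside $[-r,r]$. Then $L=\tilde L$ provided that*

$$\pi\liminf_{r\to\infty}\frac{N(r)}{2r}>\Omega+\limsup_{r\to\infty}\frac1{2r}\int_{-r}^r\big(\|L\|+\|\tilde L\|\big)\,dt. \tag{2}$$

This resembles Carson's bandwidth rule for frequency modulation, but only the *time-averaged* strength enters. For square-integrable generators the average vanishes, and any density above $\Omega/\pi$ suffices.

### B. Band-limited drives on a static background

An atomic ensemble relaxes and precesses even when the controls are off, and Eq. (2) charges for this background. On a uniform grid $t_n=n\Delta$ the charge can be removed.

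Fix a constant reference matrix $L_0$, possibly zero, and define

$$W_0(u)X=e^{(\Delta-u)L_0}Xe^{uL_0},\qquad \Phi(\nu)=\frac1\Delta\int_0^\Delta e^{i\nu u}W_0(u)\,du .$$

Let $\mu$ be the largest eigenvalue of $(L_0+L_0^{\mathsf T})/2$. For a tolerance $a>0$, put

$$s=\min_{|\nu|\le\Omega}\sigma_{\min}\big(\Phi(\nu)\big),\qquad q=e^{\mu\Delta}\big(e^{a\Delta}-1\big), \tag{3}$$

where $\sigma_{\min}$ is the smallest singular value. We call an interval *quiet* if $\|L-L_0\|\le a$ and $\|\tilde L-L_0\|\le a$ throughout it.

Left and right multiplication by $L_0$ commute. The eigenvalues of $\Phi(\nu)$ are therefore $e^{\Delta\lambda_j}(e^z-1)/z$, where $z=\Delta(i\nu+\lambda_k-\lambda_j)$ and $\lambda_j,\lambda_k$ are eigenvalues of $L_0$. Hence $s>0$ unless some such $z$, with $|\nu|\le\Omega$, is a nonzero multiple of $2\pi i$. We call $L_0$ *nonresonant* when $s>0$. In that case $q<s$ for all small $a$.

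For $L_0=0$ and $\Omega\Delta<\pi$, we have $s=\operatorname{sinc}(\Omega\Delta/2)>2/\pi$, where $\operatorname{sinc}x=\sin x/x$. The condition $q<s$ then holds whenever $a\Delta\le0.49$.

**Theorem 2.** *Let $L$ and $\tilde L$ be band-limited to $\Omega$, with $\Omega\Delta<\pi$ and $q<s$.*

*(a) If $I_n$ is quiet and $P_n=\tilde P_n$ for all sufficiently large $n$, then $L(t)=\tilde L(t)$ for all $t$.*

*(b) If all intervals outside a block of $b$ consecutive ones are quiet, then*

$$\sup_t|L(t)-\tilde L(t)|\le\frac{C^{\,b+1}}{\Delta}\sup_n|P_n-\tilde P_n|. \tag{4}$$

*The constant $C$ depends only on $\Omega\Delta$, $a\Delta$ and $L_0\Delta$. For $L_0=0$ it is independent of $d$.*

*(c) At $\Omega\Delta=\pi$, both conclusions fail for every Lindbladian $L_0$ and every $a>0$. For $L_0=0$ and $2\pi/3<\Omega\Delta<\pi$, the best constant in Eq. (4) grows exponentially with $b$. The counterexamples are Lindbladians.*

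The theorem places no limit on the amplitude in the intervals that are not quiet. In particular, every band-limited pulse that decays toward a nonresonant background is identified at any rate above the Nyquist rate of the pulse. A strong burst affects the sensitivity to noise, but not identifiability. Lemma 2 in Methods gives the corresponding estimate for a finite record.

The identification and stability statements use no positivity, so they also cover time-local generators with negative rates. They also accommodate static preparation and measurement errors. If the measured snapshots are $\mathsf M P(t_n,t_0)\mathsf S$ with $\mathsf M$ and $\mathsf S$ invertible, their successive ratios are the process matrices of $\mathsf M L(t)\mathsf M^{-1}$. The theorems apply to this generator whenever it satisfies their hypotheses.

### C. Multiparameter estimation of periodic drives

We now give an algorithm that recovers all Hamiltonian and dissipative waveforms together. Divide the period $T$ into $N\ge2K+1$ intervals of length $\Delta$, and put $\Omega=2\pi K/T$. Let $\mathcal C$ be the set of Lindbladians that are trigonometric polynomials of degree at most $K$ and satisfy $\|L(t)-L_0\|\le a$ for all $t$. This set is compact and convex.

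We use the root-mean-square norms

$$\|L\|_2^2=\frac1T\int_0^T|L|^2dt,\qquad \|(X_n)\|_2^2=\frac1N\sum_n|X_n|^2 .$$

Write $\mathcal P(L)=(P_0,\dots,P_{N-1})$. On trigonometric polynomials of degree at most $K$, define the linear map

$$(\mathcal B\delta)_n=\int_0^\Delta W_0(u)\,\delta(t_n+u)\,du .$$

Its pseudoinverse $\mathcal B^+$ is a discrete Fourier transform followed by $[\Delta\Phi(2\pi k/T)]^{-1}$ on each harmonic $|k|\le K$. Given measured process matrices $Q=(Q_n)$, start anywhere in $\mathcal C$ and iterate

$$L^{(j+1)}=\Pi_{\mathcal C}\Big[L^{(j)}+\mathcal B^+\big(Q-\mathcal P(L^{(j)})\big)\Big]. \tag{5}$$

Here $\Pi_{\mathcal C}$ is the nearest-point projection onto $\mathcal C$. Each step requires one propagation over the period and one convex projection.

**Theorem 3.** *(a) If $q<s$, the iteration converges for all data $Q$. For every $L\in\mathcal C$,*

$$\|L^{(j)}-L\|_2\le\Big(\frac qs\Big)^{j}\|L^{(0)}-L\|_2+\frac{\|Q-\mathcal P(L)\|_2}{(s-q)\Delta}. \tag{6}$$

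*(b) Fix $d$, and take $K\ge1$, $L_0=0$, $N=2K+1$ and $a\Delta=0.35$. Let each of $M\ge3K^2$ shots consist of a preparation at a chosen time, one uninterrupted evolution and a measurement. The minimax root-mean-square error over $\mathcal C$ is*

$$\Theta\!\left(\frac{K^{3/2}}{T\sqrt M}\right).$$

*It is attained by Eq. (5) with nonadaptive, ancilla-free shots. The lower bound allows ancillas and adaptive choices.*

For $L_0=0$ and any amplitude bound $a$, one can take $N=\max(2K+1,\lceil3aT\rceil)$. Then $q/s<0.66$ and $1/(s-q)<4.6$. This number of intervals is independent of the target accuracy and, by the examples for Corollary 1, optimal on uniform grids up to a constant factor. If the true drive has harmonics above $K$, Eq. (6) still holds for any approximant $L\in\mathcal C$.

With exact data from a generator in $\mathcal C$, Eq. (5) converges to that generator. By comparison, the estimate $\Delta^{-1}\log P_n$ attenuates even a commuting tone of frequency $\nu$ by $\operatorname{sinc}(\nu\Delta/2)$. This bias approaches 36% near the Nyquist limit, and additional shots do not reduce it.

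## IV. Conclusion

The Nyquist rate of the drive is the exact threshold for identifying band-limited pulses from process snapshots, despite time ordering, dissipation and phase wrapping. On arbitrary grids, the sharp inequality (1) bounds the required number of snapshots by the sum of a model-complexity term and an integrated-strength term. For periodic drives, a contraction yields physical, bias-free reconstructions at the optimal statistical rate.

Two problems remain. Theorem 1 and its corollaries give uniqueness without a noise bound. Theorem 2 gives a noise bound through strong bursts, but we have an iterative algorithm only for periodic drives in which every interval is quiet.

## Methods

### Standard facts

We use the following facts from Ref. [11]. A bounded function $h$ with spectrum in $[-\Omega,\Omega]$ extends to an entire function with $|h(z)|\le e^{\Omega|\operatorname{Im}z|}\sup_{\mathbb R}|h|$. It satisfies Bernstein's inequality, $\sup_{\mathbb R}|h'|\le\Omega\sup_{\mathbb R}|h|$. For $y>0$ it also satisfies

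$$\ln|h(iy)|\le\Omega y+\frac y\pi\int_{\mathbb R}\frac{\ln|h(u)|}{u^2+y^2}\,du. \tag{7}$$

### Turning of the generator difference

For an interval $I$, define

$$\Theta(I)=\sup\sum_j\angle\big(\delta(u_j),\delta(u_{j+1})\big).$$

The supremum runs over finite increasing lists of times in $I$ at which $\delta\ne0$. Concatenating lists shows that $\Theta$ is superadditive over adjacent intervals. Put $w=\|L\|+\|\tilde L\|$.

The next lemma combines the hemisphere argument behind Fenchel's theorem on total curvature with an angular-speed bound of the kind used for the Magnus series [12].

**Lemma 1.** *If $P_n=\tilde P_n$ and $\delta\not\equiv0$ on $I_n$, then $\Theta(I_n)+\int_{I_n}w\,dt\ge\pi$.*

*Proof.* The matrix $Y(t)=P(t,t_n)\tilde P(t,t_n)^{-1}-\mathbb 1$ vanishes at both ends of $I_n$ and satisfies $\dot Y=LY-Y\tilde L+\delta$. Let $X$ solve the adjoint equation

$$\dot X=-L^{\mathsf T}X+X\tilde L^{\mathsf T}.$$

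Then $\frac d{dt}\langle X,Y\rangle=\langle X,\delta\rangle$, so

$$\int_{I_n}\langle X,\delta\rangle\,dt=0. \tag{8}$$

A nonzero solution $X$ never vanishes. Its direction moves on the unit sphere with speed at most $|\dot X|/|X|\le w$.

Suppose that $\ell=\Theta(I_n)+\int_{I_n}w<\pi$. Take times $u_1<\dots<u_r$ in $I_n$ at which $\delta\neq0$, and put $x_j=\delta(u_j)/|\delta(u_j)|$. Form a path in the product of $I_n$ and the unit sphere. It goes from $(u_j,x_j)$ to $(u_{j+1},x_j)$, and then along a shortest arc to $(u_{j+1},x_{j+1})$. Assign the cost $\int w$ to moves in time and the arc length to moves on the sphere. The total cost is at most $\ell$.

Let $(u_*,x_*)$ be a point where half the total cost is reached, and choose the solution with $X(u_*)=x_*$. For every $j$,

$$\angle\big(X(u_j),x_j\big)\le\angle\big(X(u_j),X(u_*)\big)+\angle(x_*,x_j)\le\ell/2 .$$

Rescale so that $|X(t_n)|=1$. Repeat the construction for nested lists whose union is dense in $\{t\in I_n:\delta(t)\ne0\}$, and pass to a convergent subsequence of initial values. By continuity, the limiting solution satisfies $\angle(X,\delta)\le\ell/2<\pi/2$ wherever $\delta\ne0$. This contradicts Eq. (8). ∎

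### Proof of Theorem 1

We use the integral-geometric averaging familiar from the theory of total curvature [13]. Let $V$ be uniformly distributed on the unit sphere of real matrices. The numbers $\langle V,x\rangle$ and $\langle V,y\rangle$ have opposite signs with probability $\angle(x,y)/\pi$. Summing over any list gives

$$\Theta(I)\le\pi\,\mathbb E_V\big[\text{number of sign changes of }\langle V,\delta\rangle\text{ on }I\big]. \tag{9}$$

Lemma 1, superadditivity and Eq. (9) now give

$$\pi N\le\Theta([t_0,t_N])+\int w\le\pi Z+\int w,$$

which is Eq. (1).

For sharpness, note that $E$ rotates at unit speed the plane spanned by the real and imaginary parts of the coherence $\rho_{12}$. Let $\Sigma$ equal $\operatorname{diag}(1,-1)$ on this plane and zero on its orthogonal complement. Then $e^{\pi E/2}\Sigma e^{-\pi E/2}=-\Sigma$, so for every real $x$,

$$e^{x\Sigma}e^{\pi E/2}e^{x\Sigma}=e^{\pi E/2}. \tag{10}$$

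Take $\tilde L=\gamma G+\omega(t)E$ and $L=\tilde L+\kappa(t)\Sigma$, with $\omega$ and $\kappa$ continuous. The Kossakowski matrix of $G$ is positive definite, and $\Sigma$ preserves Hermiticity and annihilates the trace. Both generators are therefore Lindbladians when $\sup|\kappa|/\gamma$ is small enough. Also, $G$ commutes with $E$ and $\Sigma$.

On $Z$ of the intervals, put $\omega=0$ and let $\kappa$ have one sign change and zero integral. On each remaining interval, let $\kappa$ consist of two bumps of equal sign and area. Between the bumps, place a nonnegative pulse $\omega$ of area $\pi/2$. Choose the signs so that $\kappa$ has no sign change between successive intervals.

All process matrices agree, by commutativity on the first type of interval and by Eq. (10) on the second. The difference $\kappa\Sigma$ has $Z$ sign changes, and $\int w=\pi(N-Z)+O(\gamma)$. Letting $\gamma\to0$ proves sharpness. ∎

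### Proofs of the corollaries

In Corollary 1, a nonzero $\delta$ vanishes identically on no interval, and each $\langle V,\delta\rangle$ has at most $Z$ sign changes. Equal snapshots would thus imply $N\le Z+2A/\pi$.

Conversely, if $N\le Z$, the $(Z+1)$-dimensional scalar model contains a function $h\ne0$ with zero integral on every interval. A small multiple of $h(t)E$ is then indistinguishable from zero. If $N\le A/\pi$, the constant generators $\pm(\pi/\Delta)E$ belong to the class and agree on the uniform grid. ∎

For Corollary 2, suppose that $\delta\ne0$. By analyticity, it vanishes identically on no interval. Shift the origin so that $\delta(0)\neq0$, which does not affect Eq. (2). Lemma 1 and Eq. (2) give some $\Omega'>\Omega$ such that $\Theta([-r,r])\ge2\Omega'r$ for all large $r$.

For a unit matrix $V$, let $n_V(r)$ count the zeros of $\langle V,\delta(z)\rangle$ in $|z|\le r$. Jensen's formula gives

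$$\int_0^R\frac{n_V(r)}r\,dr\le\frac{2\Omega R}\pi+\ln\frac{\sup_{\mathbb R}|\delta|}{|\langle V,\delta(0)\rangle|}.$$

The last term has a finite mean over $V$. Averaging and using Eq. (9) yields $2\Omega'R\le2\Omega R+O(1)$, which is impossible for large $R$. ∎

### Stability on a finite quiet window

Differentiating $P(t_{n+1},t)\tilde P(t,t_n)$ with respect to $t$ gives

$$P_n-\tilde P_n=\int_0^\Delta W_n(u)\,\delta(t_n+u)\,du, \tag{11}$$

where $W_n(u)X=P(t_{n+1},t_n+u)\,X\,\tilde P(t_n+u,t_n)$. In this section $W_0$ continues to denote the reference map of Sec. III B, so we write $W=W_n$ for the map in Eq. (11).

On a quiet interval, the Dyson series around $L_0$ gives

$$\|P(t,u)-e^{(t-u)L_0}\|\le e^{\mu(t-u)}\big(e^{a(t-u)}-1\big),$$

and likewise for $\tilde P$. As operators on matrices with the Frobenius norm, the two maps therefore satisfy

$$\|W(u)-W_0(u)\|\le q,\qquad\|W_0(u)\|\le e^{\mu\Delta}. \tag{12}$$

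Until the end of the proof of Theorem 2, we set $\Delta=1$ and $S=\sup_{\mathbb R}|\delta|$. Constants depend only on $\Omega$, $a$ and $L_0$. The next lemma uses the powers of sinc that serve as windows in classical sampling theory [14].

**Lemma 2.** *Under the hypotheses of Theorem 2, there are constants $c,C_1,R_0>0$ with the following property. If $R\ge R_0$ and every interval meeting $[\tau-R,\tau+R]$ is quiet and has $|P_n-\tilde P_n|\le\eta$, then*

$$|\delta(\tau)|\le C_1\sqrt R\,\big(\eta+Se^{-cR}\big). \tag{13}$$

*Proof.* By continuity, choose $0<\varepsilon<1$ such that $\Omega+\varepsilon<\pi$ and

$$s_\varepsilon:=\min_{|\nu|\le\Omega+\varepsilon}\sigma_{\min}(\Phi(\nu))>q_\varepsilon:=qe^\varepsilon+e^\mu(e^\varepsilon-1).$$

Put $R_0=1/\varepsilon$, $k=\lfloor\varepsilon R\rfloor$ and $R'=k/\varepsilon$, so that $1\le R'\le R$. Define

$$\chi(t)=\operatorname{sinc}^k\!\big((t-\tau)/R'\big).$$

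This function has spectrum in $[-\varepsilon,\varepsilon]$, and $|\chi|\le1$. Since $|\cot x-1/x|<1$ for $0<|x|\le2$, it is positive and satisfies $|\chi'/\chi|\le\varepsilon$ on $|t-\tau|\le2R'$. Since $|\operatorname{sinc}x|\le\min(\sin1,1/|x|)$ for $|x|\ge1$,

$$\int_{|t-\tau|>R'}\chi^2\,dt\le2R'(\sin1)^{2k-2}. \tag{14}$$

The function $f=\chi\delta$ is square integrable, with spectrum in $[-\Omega-\varepsilon,\Omega+\varepsilon]\subset(-\pi,\pi)$. The function $g(t)=\int_0^1W_0(u)f(t+u)\,du$ has Fourier transform $\Phi(\nu)\hat f(\nu)$. The Shannon–Parseval identity gives

$$\sum_n|g(n)|^2=\|g\|_{L^2}^2\ge s_\varepsilon^2\|f\|_{L^2}^2. \tag{15}$$

At most $4R'$ intervals meet $[\tau-R',\tau+R']$, and they lie in $|t-\tau|\le2R'$. For such an interval, Eq. (11) becomes

$$\chi(n)(P_n-\tilde P_n)=\int_0^1\frac{\chi(n)}{\chi(n+u)}\,W(u)f(n+u)\,du .$$

The ratio lies between $e^{-\varepsilon}$ and $e^\varepsilon$. By Eq. (12), the operator multiplying $f$ differs from $W_0(u)$ by at most $q_\varepsilon$. Hence

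$$|g(n)|\le\eta+q_\varepsilon\|f\|_{L^2(I_n)}.$$

On every other interval, $|g(n)|\le e^\mu S\|\chi\|_{L^2(I_n)}$. Equations (14) and (15), with the triangle inequality in $\ell^2$, give

$$(s_\varepsilon-q_\varepsilon)\|f\|_{L^2}\le2\sqrt{R'}\,\eta+e^\mu S\sqrt{2R'}\,(\sin1)^{k-1}.$$

Finally, $|\delta(\tau)|=|f(\tau)|\le\|f\|_{L^2}$, by the Cauchy–Schwarz inequality in the Fourier domain. This proves Eq. (13) with $c=-\varepsilon\ln\sin1$. For $L_0=0$, none of the constants involves $d$. ∎

### Proof of Theorem 2

Assume $S>0$ and choose $\tau_0$ with $|\delta(\tau_0)|\ge0.9S$. Put $V=\delta(\tau_0)/|\delta(\tau_0)|$ and $h(z)=\langle V,\delta(\tau_0+z)\rangle/S$. Then $|h|\le1$ on $\mathbb R$ and $h(0)\ge0.9$. Bernstein's inequality, applied to the Taylor coefficients, gives

$$|h(i/10)|\ge0.9-(e^{\pi/10}-1)>1/2 .$$

We apply Eq. (7) with $y=1/10$ and use $u^2+y^2\le1.01u^2$ for $u\ge1$. This yields

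$$\int_1^\infty\ln\frac S{|\delta(\tau_0+u)|}\,\frac{du}{u^2}\le1.01\cdot10\pi\Big(\frac\pi{10}+\ln2\Big)<32. \tag{16}$$

The integrand is nonnegative.

*Part (a).* For large $\tau$, Lemma 2 applies with $R=\tau/2$ and $\eta=0$. It gives $|\delta(\tau)|\le C_1S\sqrt\tau\,e^{-c\tau/2}$. The integral in Eq. (16) then diverges, so $S=0$.

*Part (b).* Let $\eta=\sup_n|P_n-\tilde P_n|$. Fix $R_1\ge R_0$ with $C_1\sqrt{R_1}e^{-cR_1}\le0.4$. If the block is empty or lies farther than $R_1$ from $\tau_0$, Lemma 2 gives $0.9S\le C_1\sqrt{R_1}\eta+0.4S$, and we are done.

Otherwise the whole block lies within $b+R_1$ of $\tau_0$. Choose $U_0\ge2R_0$ such that

$$C_1\sqrt u\,e^{-cu/2}\le\tfrac12e^{-cu/4}\qquad\text{for all }u\ge U_0,$$

and put $U=\max\{U_0,\,2(b+R_1)+1\}$. There is some $u\in[U,e^{129/c}U]$ with

$$|\delta(\tau_0+u)|\ge Se^{-cu/4}.$$

If there were none, this range alone would contribute at least $129/4>32$ to Eq. (16).

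The window of radius $u/2$ around $\tau_0+u$ misses the block. Lemma 2 therefore gives

$$Se^{-cu/4}\le C_1\sqrt u\,\eta+\tfrac12Se^{-cu/4}.$$

Thus $S\le2C_1\sqrt u\,e^{cu/4}\eta$. Since $u$ is at most a constant times $b+1$, Eq. (4) follows.

*Part (c).* Let $\Omega=\pi$ and let $x>0$ be small. If $L_0\ne0$, the Lindbladian $(1+x\cos\pi t)L_0$ has the same process matrices as $L_0$. If $L_0=0$, the same holds for $x\cos(\pi t)E$. All intervals are quiet in both cases.

Now let $L_0=0$ and $2\pi/3<\Omega<\pi$, so that $\beta=2\cos(\Omega/2)<1$. The function $p(\nu)=(2\cos(\nu/2))^{2j}$ is a trigonometric polynomial of degree $j$ with binomial coefficients. Define the real functions

$$\theta(t)=\int_{-\Omega}^\Omega p(\nu)e^{i\nu t}d\nu,\qquad\theta_*(t)=\int_{-\pi}^\pi p(\nu)e^{i\nu t}d\nu .$$

Then $\theta_*(n)=2\pi\binom{2j}{j+n}\in2\pi\mathbb Z$, and

$$|\theta-\theta_*|\le2\pi\beta^{2j},\qquad|\theta'-\theta_*'|\le2\pi^2\beta^{2j}.$$

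The function $\nu p(\nu)$ vanishes to order $2j$ at $\pm\pi$. By Bernstein's inequality, its derivative of order $2j$ is bounded by $(\pi+2)(2j)^{2j}$ on $[-\pi,\pi]$. Integrating by parts $2j$ times gives

$$|\theta_*'(t)|\le2\pi(\pi+2)\,4^{-j}\qquad\text{for }|t|\ge4j .$$

Take $L=\theta'(t)E$ and $\tilde L=0$. For large $j$, all intervals outside a block of $b=8j$ are quiet. Because $e^{2\pi E}=\mathbb 1$, we have $\sup_n|P_n-\tilde P_n|=O(\beta^{2j})$. On the other hand,

$$\theta(0)-\theta(j+1)\ge2\pi\tbinom{2j}{j}-4\pi\beta^{2j},$$

so $\sup|\theta'|\ge1$. The best constant in Eq. (4) is therefore at least a constant times $\beta^{-b/4}$. ∎

### Proof of Theorem 3

*Part (a).* The argument is a nonlinear counterpart of iterative reconstruction from local averages [15]. The harmonics $|k|\le K$ are distinct modulo $N$. The discrete Parseval identity therefore gives $\|\mathcal B\delta\|_2\ge s\Delta\|\delta\|_2$. Consequently $\mathcal B^+\mathcal B$ is the identity and $\|\mathcal B^+\|\le1/(s\Delta)$.

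For $L,\tilde L\in\mathcal C$, Eqs. (11) and (12) and the Cauchy–Schwarz inequality give

$$\|\mathcal P(L)-\mathcal P(\tilde L)-\mathcal B(L-\tilde L)\|_2\le q\Delta\|L-\tilde L\|_2 .$$

Thus $L\mapsto L-\mathcal B^+\mathcal P(L)$ has Lipschitz constant at most $q/s$ on $\mathcal C$. Projection onto a closed convex set is nonexpansive, so Eq. (5) is a contraction. Since $\Pi_{\mathcal C}L=L$ for $L\in\mathcal C$,

$$\|L^{(j+1)}-L\|_2\le\frac qs\|L^{(j)}-L\|_2+\frac{\|Q-\mathcal P(L)\|_2}{s\Delta}.$$

Summing the geometric series gives Eq. (6).

*Part (b), upper bound.* Assign $\lfloor M/N\rfloor$ shots to each interval. In each shot, prepare a state drawn uniformly from a fixed spanning set at time $t_n$. At time $t_{n+1}$, apply a fixed informationally complete measurement. Linear inversion gives an unbiased single-shot estimate of $P_n$ whose norm is bounded in terms of $d$. Averaging gives $\mathbb E\|Q-\mathcal P(L)\|_2^2=O(N/M)$. By Eq. (6), the limit of the iteration has mean-square error $O(N^3/(T^2M))$.

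*Part (b), lower bound.* We use Assouad's method [16]. For signs $\xi_k=\pm1$, let

$$L_\xi(t)=\alpha\sum_{K/2<k\le K}\xi_k\cos(2\pi kt/T)\,E,\qquad\alpha=\frac K{T\sqrt M}.$$

Since $M\ge3K^2$ and $aT>0.7K$, we have $\alpha K\le a$. Hence $L_\xi\in\mathcal C$.

Flipping one sign changes the phase accumulated over any time interval by at most

$$\varphi=\frac{4\alpha T}{\pi K}=\frac4{\pi\sqrt M}.$$

For any input, including one entangled with an ancilla, the two outputs have root fidelity at least $\cos(\varphi/2)\ge1-\varphi^2/8$. This also bounds from below the Bhattacharyya coefficient of the outcome distributions, conditional on any history. By induction over the shots, the coefficient for the full record is at least

$$(1-\varphi^2/8)^M\ge1-2/\pi^2 .$$

The total variation distance is therefore below $0.61$. Under the uniform prior on $\xi$, any guess of $\xi_k$ is wrong with probability at least $0.19$.

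The functions $\cos(2\pi kt/T)E$ are orthogonal, and each has squared norm $d-1\ge1$. Each wrongly signed coefficient of an estimate thus contributes at least $\alpha^2$ to its squared error. The mean-square error is at least

$$0.19\cdot\frac K2\,\alpha^2=\frac{0.095\,K^3}{T^2M}.\qquad∎$$
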